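\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Existence and Non-Uniqueness of Equilibria in Path-Dependent\\ Time-Inconsistent Problems with Controlled Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that subgame perfect equilibria exist, on an arbitrary finite horizon, for time-inconsistent stochastic control problems with path-dependent data and with control in both the drift and the volatility. The data are bounded and Lipschitz, and only one coordinate of the state has to be noisy. The remaining assumption concerns an arbitrarily short interval before the terminal time, and it covers hyperbolic discounting. The equilibria are pure and satisfy the spike condition uniformly over all histories and all deviations. They recall past actions, and they are functions of the state path alone whenever the volatility reveals the action. Under the same assumptions the equilibrium is never unique: there is a continuum of equilibrium outcomes that all selves rank strictly and in the same order. When the equilibrium Hamilton--Jacobi--Bellman equation has a smooth solution, every policy that all selves prefer to its policy is also an equilibrium outcome, and some are strictly preferred. Hence, with controlled volatility, well-posedness of this nonlocal equation does not imply uniqueness of the equilibrium.
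\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a decision-maker who steers the $\R^d$-valued state
\begin{equation}\label{state}
dX_s=b(s,X,a_s)\,ds+\sigma(s,X,a_s)\,dW_s,\qquad a_s\in U,\quad s\in[0,T],
\end{equation}
and who at time $t$ wishes to minimize
\begin{equation}\label{cost}
\E\Big[\int_t^T h(t,s,X,a_s)\,ds+g(t,X)\,\Big|\,\F_t\Big].
\end{equation}
The data may depend on the whole past of $X$. Since the costs also depend on the reference time $t$, the problem is time-inconsistent (TIC). Following Strotz \cite{Strotz}, one regards each date $t$ as a player, called self $t$, and looks for a subgame perfect equilibrium of the game among the selves. The two basic questions are whether an equilibrium exists and whether it is unique. Under a non-degeneracy condition at the terminal time, we show that the first answer is yes and the second is no.

\paragraph{Organization of this paper} Subsection \ref{sec:background} recalls the link with nonlocal partial differential equations (PDEs), and Subsection \ref{sec:literature} reviews earlier work. Our method and results are summarized in Subsections \ref{sec:insights} and \ref{sec:contributions}. Section \ref{sec:setting} defines the game. Section \ref{sec:enforce} gives a criterion for a policy to be the outcome of an equilibrium. Section \ref{sec:terminal} introduces the terminal condition and verifies the criterion near $T$. Section \ref{sec:main} verifies it on the rest of the horizon and contains the main results, Theorems \ref{thm:main} and \ref{thm:pde}. Section \ref{sec:conclusion} concludes.

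\subsection{Time-Inconsistency, Nonlocal PDEs, and Memory}\label{sec:background}
For Markovian data, equilibria are usually sought through the equilibrium Hamilton--Jacobi--Bellman (HJB) equation of \cite{Yong,BKM}:
\begin{equation}\label{HJB}
\left\{\begin{aligned}
&u_s(t,s,y)+\Hc\big(t,s,y,e(s,y),u_y(t,s,y),u_{yy}(t,s,y)\big)=0,\qquad u(t,T,y)=g(t,y),\\
&e(s,y)\in\mathop{\rm arg\,min}_{a\in U}\Hc\big(s,s,y,a,u_y(s,s,y),u_{yy}(s,s,y)\big),
\end{aligned}\right.
\end{equation}
where $\Hc(t,s,y,a,P,Q)=\frac12\mathrm{tr}[\sigma\sigma^\top(s,y,a)Q]+b(s,y,a)\cdot P+h(t,s,y,a)$. If the volatility is controlled, \eqref{HJB} is fully nonlinear and involves the Hessian on the diagonal $t=s$. Lei and Pun \cite{LP} proved that such equations are well-posed for short times. Their motivation was the well-posedness of the equilibrium itself, and they left open the stochastic counterpart of their theorem, for flows of second-order forward-backward stochastic differential equations (2FBSDEs).

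Equation \eqref{HJB} describes only strategies that depend on the current state. A subgame, however, is a history, and for path-dependent data the history cannot be ignored. Here drift control and volatility control differ. The state path does not reveal a change of drift in the directions of the noise, but it does reveal a change of volatility, through its quadratic variation. Later selves can then react to what earlier selves did.

\subsection{Limitations of Earlier Work}\label{sec:literature}
For Markovian data and uncontrolled non-degenerate volatility, \eqref{HJB} is solved in \cite{Yong,WYY}. With controlled volatility, the results of \cite{LP,LP2,LP3} are local in time, or require an a priori estimate or a special structure. Recent work obtains relaxed equilibria in Markovian models by entropy regularization \cite{WYZZ}, treats state-dependent preferences with uncontrolled volatility \cite{PR}, and approximates a given smooth equilibrium by discrete ones \cite{Desmettre}.

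The closest work is that of Hern\'andez and Possama\"i \cite{HP}. They formulate the path-dependent game with drift and volatility control, strengthen the definition of equilibrium so that it implies a dynamic programming principle, and characterize equilibria by a system of backward equations. They prove existence and uniqueness when only the drift is controlled, with subgames indexed by the state path. To our knowledge, both questions have remained open for controlled volatility.

Multiplicity is well known on infinite horizons \cite{EL,VW,BRY}, and so is the inefficiency of consistent planning \cite{PP}. On a finite horizon in discrete time, backward induction gives a unique equilibrium unless some self is indifferent. In continuous time, the uniqueness theorems of \cite{HP,LP} point in the same direction.

\subsection{Insights into the Construction}\label{sec:insights}
Let $J(t,s)$ be the cost to self $t$ of the play from time $s$ on. An equilibrium must be optimal for a time-consistent problem with running cost $h(s,s,\cdot)-J_t(s,s)$; see Lemma \ref{lem:dpp}. This is a fixed-point problem for $J_t$. For path-dependent or degenerate equations no regularity estimate for $J_t$ is available, so approximate solutions need not converge. We therefore take no limit of approximate equilibria. We turn a single one into an exact equilibrium, in three steps.
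\begin{enumerate}[label=(\alph*)]
\item \textbf{A scale of rewards near $T$.} A small change of action costs the current self a second-order amount, but affects earlier selves at first order. Since there is no last self, a one-parameter family of such changes can sustain itself. It provides small rewards and fines for all earlier selves.
\item \textbf{Threats by a later self.} Before that, the selves follow a version of Yong's partition scheme \cite{Yong}. After a deviation they play, for a time $\ell$, a policy that is nearly optimal for a self living $\sqrt\ell$ later. Comparing the two policies from the viewpoint of that self bounds $J_t$ from one side. The resulting error per block is $O(\ell^{3/2})$, whatever the regularity of the policies. This is the main estimate of the paper.
\item \textbf{Exact enforcement.} The remaining errors are removed by a fine that depends on the time of the last deviation and is paid on the scale in (a).
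\end{enumerate}
Several ingredients come from elsewhere. The use of multiple equilibria at the end of a game is due to Beno\^it and Krishna \cite{BK}. The comparison of first- and second-order effects in (a) appears, for repeated and revision games, in \cite{CG,BD,KK}. Restarting a punishment after each deviation is Abreu's idea \cite{Abreu}, and a reaction delay is the usual remedy for the ill-posedness of continuous-time strategies \cite{SS}. The fine in (c) uses the multiplicative representation of submartingales \cite{Azema}. Contracts written on the quadratic variation appear in \cite{CPT}.

\subsection{Main Contributions}\label{sec:contributions}
First, Theorem \ref{thm:main} gives pure equilibria for path-dependent problems with controlled, possibly degenerate, volatility on any horizon. They satisfy the strengthened condition of \cite{HP} at every history. Away from $T$, we assume no smoothness in the state, no convexity of the data in the action, and no regular minimizer of the Hamiltonian. Second, the same theorem shows that the set of equilibrium outcomes is infinite-dimensional and that the equilibrium value is not unique. Third, Theorem \ref{thm:pde} shows that the policy given by \eqref{HJB} is strictly worse, for every self, than another equilibrium outcome.

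These results require the terminal condition (A3) of Section \ref{sec:terminal}. It follows from smoothness near $T$ and an explicit inequality on the data at $T$, and it cannot simply be dropped (Remark \ref{rem:necessity}). Our equilibria are not Markovian, and we do not treat preferences that depend on the initial state.

\section{Path-Dependent Time-Inconsistent Problems}\label{sec:setting}
In this section we define the game and prepare two tools from stochastic control.

\subsection{Preliminaries: Policies, Strategies, and Equilibria}
Let $W$ be a Brownian motion for a filtration $(\F_s)$ satisfying the usual conditions. Paths $\omega\in C([0,T];\R^d)$ carry the sup norm $\|\cdot\|$. A function $\varphi(s,\omega)$ is \emph{regular} if it is bounded and
\[
|\varphi(s,\omega)-\varphi(s',\omega')|\le C\big(|s-s'|^{1/2}+\|\omega_{\cdot\wedge s}-\omega'_{\cdot\wedge s'}\|\big).
\]
The set $U\subset\R^m$ is compact and convex. The costs are given, or extended, for all $t\in[0,T]$, and a subscript $t$ on a cost denotes the derivative in this variable. We always assume the following.
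\begin{enumerate}[label=(A\arabic*)]
\item $b,\sigma,h,h_t$ are regular in $(s,\omega)$ and Lipschitz in $a$; $g,g_t$ are bounded and Lipschitz in $\omega$; and $h_t,g_t$ are Lipschitz in $t$. All constants are uniform in the other variables.
\item The norm of the first row of $\sigma$ is bounded away from zero.
\end{enumerate}
One can always achieve (A2) by adding to the state a Brownian coordinate that does not enter the costs.

A \emph{control} is a progressively measurable $U$-valued process $\beta$. We write $\E^\beta_{s,\omega}$ for the expectation when $X=\omega$ on $[0,s]$ and $X$ solves \eqref{state} with $a=\beta$ afterwards. A \emph{policy} is a Borel map $\pi(s,\omega)\in U$ such that $|\pi(s,\omega)-\pi(s,\omega')|\le C\|\omega_{\cdot\wedge s}-\omega'_{\cdot\wedge s}\|$. Its cost is
\[
J^\pi(t,s,\omega)=\E^\pi_{s,\omega}\Big[\int_s^T h\big(t,r,X,\pi(r,X)\big)dr+g(t,X)\Big].
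\]
By the usual estimates for Lipschitz equations, $J^\pi$ and $J^\pi_t$ are regular, with constants that depend on $\pi$ only through its Lipschitz constant.

A \emph{history} at time $s$ is a pair $\eta=(\omega,a)$ of a path on $[0,s]$ and an element of $L^1([0,s];U)$. The history generated up to time $r$ is denoted by $\eta_r$. A \emph{strategy} is a Borel map that assigns an action to each time and history, such that from every history the resulting closed-loop system has a unique solution, whose law is Borel in the history. Its cost $J(t,s,\eta)$ is defined as for policies. The bounds on $J$ and $J_t$, and the Lipschitz constant of $J_t$ in $t$, are the same for all policies and strategies.

\begin{definition}\label{def:eq}
A strategy is an \emph{equilibrium} if there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{spike}
\E^\beta_{t,\omega}\Big[\int_t^{t+\eps}h(t,r,X,\beta_r)\,dr+J(t,t+\eps,\eta_{t+\eps})\Big]\ \ge\ J(t,t,\eta)-\eps\,\varpi(\eps)
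\end{equation}
for all $0\le t<t+\eps\le T$, all histories $\eta=(\omega,a)$ at time $t$, and all controls $\beta$. A policy $\alpha$ is the \emph{outcome} of a strategy if the play started at time $0$, from any initial state, is $a_s=\alpha(s,X)$.
\end{definition}

The uniformity in \eqref{spike} follows \cite[Definition 2.6]{HP}. It implies the usual $\liminf$ condition of \cite{BKM} at every history.

We shall often use the following identity. Let $f(t,r)$ be a bounded process with bounded derivative in $t$, and let $Y(t,s)=\E[\int_s^Tf(t,r)dr+g(t,X)\,|\,\F_s]$. Write $f(s,r)=f(r,r)-\int_s^rf_t(t,r)dt$, treat $g$ in the same way, and apply Fubini's theorem. For $s\le s'$ this gives
\begin{equation}\label{diag}
Y(s,s)=\E\Big[\int_s^{s'}\big(f(r,r)-Y_t(r,r)\big)dr+Y(s',s')\,\Big|\,\F_s\Big].
\end{equation}
The first part of the next lemma is the extended dynamic programming principle of \cite{HP}.

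\begin{lemma}\label{lem:dpp}
Suppose that, for every $T'<T$, a strategy satisfies \eqref{spike} for $t+\eps\le T'$, with $\varpi$ depending on $T'$. Then, for $s\le s'<T$, every history and every control,
\begin{equation}\label{dpp}
J(s,s,\eta)\le\E^\beta_{s,\omega}\Big[\int_s^{s'}\big(h(r,r,X,\beta_r)-J_t(r,r,\eta_r)\big)dr+J(s',s',\eta_{s'})\Big].
\end{equation}
Moreover, the strategy is an equilibrium.
\end{lemma}
\begin{proof}
Partition $[s,s']$ by its endpoints and the points of $z+\delta\mathbb Z$, where $z\in[0,\delta)$. Apply \eqref{spike} on each interval $[r_i,r_{i+1}]$, and use
\[
J(r_i,r_{i+1},\cdot)=J(r_{i+1},r_{i+1},\cdot)-(r_{i+1}-r_i)J_t(r_{i+1},r_{i+1},\cdot)+O(\delta^2).
\]
Summation gives \eqref{dpp} up to an error $O(\varpi(\delta)+\delta)$, with a Riemann sum in place of $\int\E J_t(r,r,\eta_r)dr$. The average of these sums over $z$ equals the integral up to $O(\delta)$. Letting $\delta\to0$ proves \eqref{dpp}.

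Now take $s=t$ and $s'=t+\eps<T$. By \eqref{dpp}, the gain of self $t$ from the deviation is at most
\[
\int_t^{s'}\big|\E J_t(s',s',\eta_{s'})-\E J_t(r,r,\eta_r)\big|\,dr+C\eps^2\le C\eps\sqrt{T-t},
\]
because both expectations are within $C\sqrt{T-t}$ of $g_t(t,\omega_{\cdot\wedge t})$. The bound extends to $s'=T$ by continuity. Using it for $t$ near $T$, and the hypothesis for the other $t$, we obtain \eqref{spike}.
\end{proof}

\subsection{Nearly Optimal Policies and Regret}
On an interval $I=[s_0,s_1]$, consider a time-consistent problem
\[
v(s,\omega)=\inf_\beta\E^\beta_{s,\omega}\Big[\int_s^{s_1}f(r,X,\beta_r)dr+F(X_{\cdot\wedge s_1})\Big],
\]
where $f$ is regular and Lipschitz in $a$, and $F$ is bounded and Lipschitz. We use three classical facts; see \cite{Krylov}, and \cite{ET} for path-dependent data. The function $v$ is regular. The infimum may be restricted to controls that are constant on the intervals of some dyadic partition of $I$. Under every control, $v(s,X)+\int^s f\,dr$ is a submartingale. The next lemma is the only place where (A2) and the convexity of $U$ are used.

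\begin{lemma}\label{lem:near}
For every $\eps>0$ there is a policy whose cost in this problem is at most $v(s,\omega)+\eps$ for all $s\in I$ and all $\omega$.
\end{lemma}
\begin{proof}
(\textbf{Step controls}) Let $v^n$ be the value for controls that are constant on the $n$-th dyadic partition. We claim that $v^n(s,\cdot)\to v(s,\cdot)$ uniformly for each dyadic $s$. Regard the data as functions of time, of the action, and of the increments of $X$ after $s$, with $\omega$ as a parameter. These functions are uniformly bounded and equicontinuous. Hence every sequence of parameters has a subsequence along which they converge uniformly on compact sets. The laws of the increments are tight, uniformly in $\omega$ and $\beta$. By Gronwall's lemma, the costs converge along the subsequence, uniformly in $\beta$. Thus the costs, as functions of $\beta$, form a totally bounded family. Finitely many step controls therefore contain an $\eps$-optimal one for every $\omega$, which proves the claim.

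(\textbf{A Lipschitz choice of actions}) Fix a coarse dyadic grid of small mesh $\delta$. Choose a finer dyadic grid $(q_i)$, of order $n$, such that $v^n\le v+\eps$ at the coarse points. Backward induction gives $v^n(q_i,\omega)=\min_aQ_i(\omega,a)$. Here $Q_i$ is the cost of using $a$ on $[q_i,q_{i+1}]$ and then paying $v^n(q_{i+1},X)$; it is bounded and Lipschitz. Let $a_1,\dots,a_M$ be a fine net of $U$, and let $\vartheta,\iota>0$ be small. For $i\ge1$ put
\[
\zeta_i=\frac{\omega^1(q_i)-\omega^1(q_i-\iota)}{\sqrt\iota},\qquad z_l=Q_i\big(\omega_{\cdot\wedge(q_i-\iota)},a_l\big)+\vartheta\,l\,\zeta_i .
\]
On $[q_i,q_{i+1})$ use the convex combination of the $a_l$ with weights proportional to $(\vartheta^2-z_l+\min_{l'}z_{l'})^+$. On the first interval use a constant action. This defines a policy.

Suppose the play starts no later than $q_i-\iota$. The chosen action is the $a_l$ that minimizes $z_l$, unless two of the $z_l$ differ by less than $\vartheta^2$. In that case $\zeta_i$ lies in one of $M^2$ intervals of length at most $2\vartheta$, which are known at time $q_i-\iota$. Given $\F_{q_i-\iota}$, the variable $\zeta_i$ is within $C\sqrt\iota$ in $L^2$ of a Gaussian variable, whose variance is bounded below by (A2). So this case has probability at most $CM^2(\vartheta+\iota^{1/4})$. Choosing first the net and then $\vartheta,\iota$, we make the expected excess of $Q_i$ over $v^n(q_i,X)$ smaller than $2^{-n}\eps$.

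Given $(s,\omega)$, let $r$ be the first coarse point after $s+\delta$, or $s_1$ if there is none. The cost of the policy is at most $C\delta+\E v^n(r,X)+\eps\le v(s,\omega)+C\sqrt\delta+2\eps$.
\end{proof}

For a policy $\pi$ and $s\in I=[s_0,s_1]$, define
\begin{equation}\label{regret}
\begin{aligned}
w^\pi(s,\omega)&=J^\pi_t(s,s,\omega),\\
v^\pi(s,\omega)&=\inf_\beta\E^\beta_{s,\omega}\Big[\int_s^{s_1}\big(h(r,r,X,\beta_r)-w^\pi(r,X)\big)dr+J^\pi(s_1,s_1,X)\Big],\\
R^\pi(s,\omega)&=J^\pi(s,s,\omega)-v^\pi(s,\omega).
\end{aligned}
\end{equation}
These functions are regular. By \eqref{diag}, following $\pi$ in this problem costs $J^\pi(s,s,\omega)$, so $R^\pi\ge0$. We call $R^\pi$ the \emph{regret} of $\pi$ on $I$.

\section{Enforcement of Policies}\label{sec:enforce}
We now show how small changes in the continuation play can make a policy exactly incentive compatible.

\subsection{A Rebate for Compliance}
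Fix $\pi$ and $I$, and omit the superscript $\pi$. Under every control $\beta$, the process
\[
M_s=v(s,X)+\int^s\big(h(r,r,X,\beta_r)-w(r,X)\big)dr
\]
is a submartingale. While $\pi$ is followed, $M_s+R(s,X)$ is a martingale by \eqref{diag}. We construct a rebate that repays the regret to an agent who follows $\pi$, and that no pattern of deviations can exploit.

\begin{lemma}\label{lem:rebate}
Suppose that $R\le\rho$ on $I$, where $\rho>0$. There is a Borel function $\Xi(s,\omega)\in[0,2\rho]$, nonincreasing in $s\in I$ and depending only on $\omega_{\cdot\wedge s_1}$, with the following properties for every control $\beta$ and every stopping time $\tau\in I$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta$ follows $\pi$ on $[\tau,s_1]$, then $\E[\Xi(\tau,X)\,|\,\F_\tau]=R(\tau,X)$.
\item In general, let $\lambda=\inf\{s\ge\tau:\beta=\pi(\cdot,X)\text{ a.e.\ on }[s,s_1]\}$. Then
\[
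\E[\Xi(\lambda,X)\,|\,\F_\tau]\le\E[M_{s_1}-M_\tau\,|\,\F_\tau].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(\textbf{Construction}) Put $S=2\rho-R\in[\rho,2\rho]$, so that $S(s_1,\cdot)=2\rho$. Under $\pi$, the process $S(s,X)$ is a bounded continuous submartingale. Let $A$ be its compensator, which is continuous. For the $n$-th dyadic partition $(q_i)$ of $I$, let
\[
A^n_i(\omega)=\E^\pi_{q_i,\omega}[S(q_{i+1},X)]-S(q_i,\omega)\ge0 .
\]
For dyadic $q$, and for $s<s_1$, define
\[
Z_q(\omega)=\limsup_{n\to\infty}\sum_{q\le q_i<s_1}\frac{A_i^n(\omega)}{S(q_i,\omega)},\qquad \Xi_q=2\rho\big(1-\exp(-Z_q)\big),\qquad \Xi(s,\cdot)=\sup_{q>s}\Xi_q ,
\]
and set $\Xi(s_1,\cdot)=0$. On every path, $\Xi_q$ is nonincreasing in $q$.

(\textbf{Proof of (i)}) Let $\pi$ be followed from a dyadic time $q$ on. Then $A^n_i(X)=\E[\Delta_iA\,|\,\F_{q_i}]$, where $\Delta_iA=A_{q_{i+1}}-A_{q_i}$. Since $S$ is regular, $\E[A_{q_{i+1}}-A_r\,|\,\F_r]\le C2^{-n/2}$ for $r\in[q_i,q_{i+1}]$. Therefore
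\[
\sum_i\E(\Delta_iA)^2=2\sum_i\E\int_{q_i}^{q_{i+1}}(A_{q_{i+1}}-A_r)\,dA_r\le C2^{-n/2}.
\]
By Doob's inequality and the Borel--Cantelli lemma, the partial sums of the $A_i^n(X)$ converge to $A-A_q$ uniformly, almost surely. Hence $Z_q(X)=\int_q^{s_1}dA/S$. By It\^o's formula, $S(s,X)\exp(-\int_q^sdA/S)$ is a bounded martingale, so $\E[\Xi_q(X)\,|\,\F_q]=R(q,X)$. Approximating $\tau$ strictly from above by dyadic stopping times, capped at $s_1$, gives (i).

(\textbf{Proof of (ii)}) We have the increasing limit
\[
\Xi(\lambda,X)=\lim_n\sum_i\mathbf 1_{\{\lambda<q_i\}}\big(\Xi_{q_i}-\Xi_{q_{i+1}}\big)(X).
\]
Fix $i$. Let $\tilde X$ be the state obtained by using $\beta$ until $q_i$ and $\pi$ afterwards, and let
\[
\tau_i=\inf\Big\{s\ge q_i:\int_{q_i}^s|\beta_r-\pi(r,X)|dr>0\Big\}\wedge q_{i+1}.
\]
The two states agree until $\tau_i$. On $\{\lambda<q_i\}$ they agree until $s_1$, and $\tau_i=q_{i+1}$. By monotonicity, the $i$-th term of the sum is thus at most $\mathbf 1_{\{\tau<q_i\}}\big(\Xi_{q_i}(\tilde X)-\Xi(\tau_i,\tilde X)\big)$. By the previous step,
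\begin{align*}
\E\big[\Xi_{q_i}(\tilde X)-\Xi(\tau_i,\tilde X)\,\big|\,\F_{q_i}\big]&=\E\big[R(q_i,X)-R(\tau_i,X)\,\big|\,\F_{q_i}\big]\\
&=\E[M_{\tau_i}-M_{q_i}\,|\,\F_{q_i}]\le\E[M_{q_{i+1}}-M_{q_i}\,|\,\F_{q_i}].
\end{align*}
Sum over $q_i>\tau$, condition on $\F_\tau$, and use once more that $M$ is a submartingale.
\end{proof}

\subsection{A Criterion for Equilibrium Outcomes}
Let $\pi^\theta$, $\theta\in[-1,1]$, be policies that are uniformly Lipschitz in $(\omega,\theta)$, with costs $J^\theta$. Let $0=T_0<T_1<\cdots$ increase to $T$. We call $I_j=[T_j,T_{j+1}]$ a \emph{block} and denote its length by $\ell_j$. Let $0\le c_0<c_1<\cdots\le1$ be \emph{levels}. For each $j$, let the \emph{threat} $\pi_j$ be a policy that equals $\pi^{c_j}$ from $T_{j+1}$ on. The functions \eqref{regret} are taken on $I_j$. We require positive numbers $\gamma_j,K_j,\rho_j,\mu_j$ with the following properties, for all $\omega$.
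\begin{enumerate}[label=(E\arabic*)]
\item $K_j\ell_j\le\frac12$, and for $t\in I_j$ and $\theta>\theta'$,
\[
(J^\theta-J^{\theta'})(t,T_{j+1},\omega)\ge\gamma_j(\theta-\theta'),\qquad |(J^\theta_t-J^{\theta'}_t)(t,T_{j+1},\omega)|\le K_j\gamma_j(\theta-\theta').
\]
\item $R^{\pi_j}\le\rho_j$ on $I_j$.
\item $J^\theta(s,s,\omega)\le v^{\pi_j}(s,\omega)+\mu_j$ for $s\in I_j$ and $\theta\le c_j$.
\item $4\rho_j\le\gamma_j$ and $4K_j\ell_j\rho_j+6\mu_j\le\gamma_j(c_{j+1}-c_j)$.
\end{enumerate}
It will be essential that $\rho_j$ is multiplied by $\ell_j$ in the last inequality.

\begin{theorem}\label{thm:enforce}
Assume (E1)--(E4). Let $\alpha$ be a policy such that $J^\alpha(s,s,\omega)\le v^{\pi_j}(s,\omega)+\mu_j$ for all $j$, $s\in I_j$ and $\omega$. Then $\alpha$ is the outcome of an equilibrium.
\end{theorem}
\begin{proof}
Constants $C_j$ may depend on the block, but not on histories or controls. Call a policy $\bar\pi$ \emph{eligible} on $I_j$ if it is $\alpha$, or $\pi^\theta$ with $\theta\le c_j$.

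(\textbf{A reaction delay}) Divide $I_j$ by a grid of mesh $\delta_j$. Given an eligible $\bar\pi$ and a grid point $r>T_j$, let $\hat\pi$ equal $\bar\pi$ before $r$ and $\pi_j$ from $r$ on. The costs of $\hat\pi$ and $\pi_j$ agree from $r$ on. Since $J^{\pi_j}$ is regular, for $s\in[r-\delta_j,r]$ we have $|J^{\hat\pi}-J^{\pi_j}|\le C_j\sqrt{\delta_j}$ and $|v^{\hat\pi}-v^{\pi_j}|\le C\delta_j$. We fix $\delta_j$ so small that, for all such $\bar\pi$ and $r$,
\begin{equation}\label{delay}
R^{\hat\pi}\le2\rho_j,\qquad J^{\bar\pi}(s,s,\cdot)\le v^{\hat\pi}(s,\cdot)+2\mu_j\qquad\text{on }[r-\delta_j,T_{j+1}].
\end{equation}
Let $\Xi\in[0,4\rho_j]$ be the rebate of Lemma \ref{lem:rebate} for $\hat\pi$ on this interval. Its explicit formula shows that it is jointly Borel in $(\theta,s,\omega)$ when $\bar\pi=\pi^\theta$.

(\textbf{The strategy}) Each block starts with an eligible current policy $\bar\pi$, and the first block starts with $\alpha$. A history at time $s\in I_j$ is \emph{clean} if $a=\bar\pi(\cdot,\omega)$ a.e.\ on $[T_j,s]$. While the history is clean, the strategy prescribes $\bar\pi$. If it stays clean throughout the block, the next block also starts with $\bar\pi$.

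Otherwise, let $r$ be the first grid point at which the history is not clean. The strategy prescribes $\bar\pi$ before $r$ and $\pi_j$ on the rest of the block; that is, it prescribes $\hat\pi$. At the end of the block, compute the last deviation time and the fine
\[
\lambda=\inf\{s\in I_j:a=\hat\pi(\cdot,\omega)\text{ a.e.\ on }[s,T_{j+1}]\},\qquad x=3\mu_j+L_j(\lambda-T_j)-\Xi(\lambda,\omega),
\]
where $L_j=K_j(4\rho_j+6\mu_j)$. Since $K_j\ell_j\le\frac12$, we have
\[
-4\rho_j\le x\le4K_j\ell_j\rho_j+6\mu_j,\qquad K_j|x|\le L_j .
\]
By (E1) and (E4), there is a unique $\Theta\in[-1,c_{j+1}]$ for which the function
\[
\Delta(t)=(J^\Theta-J^{c_j})(t,T_{j+1},\omega)
\]
satisfies $\Delta(\lambda)=x$. The next block starts with $\pi^\Theta$. Thus $\Delta(t)$ is the fine as self $t$ values it. By (E1), $|\Delta(t)-x|\le L_j|t-\lambda|$ for $t\in I_j$. Consequently,
\begin{equation}\label{fine}
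\Delta(t)-\big[3\mu_j+L_j(t-T_j)-\Xi(\lambda,\omega)\big]\quad\text{is $\ge0$ if $t\le\lambda$, and is $\le0$ if $t\ge\lambda$.}
\end{equation}

Between consecutive grid points the strategy uses a policy determined by the history at the left point, and the grid points accumulate only at $T$. Hence the closed-loop system has a unique strong solution from every history. If there are no further deviations, the policy selected at the end of the current block is used until $T$. In particular, the outcome is $\alpha$.

(\textbf{Deviations within a block}) Fix a history at time $t\in I_j$ and a deviation $\beta$ on $[t,t']$, where $t'=t+\eps\le T_{j+1}$. Let $\tau\le t'$ be the largest time up to which $\beta$ agrees a.e.\ with the prescription. On $\{\tau=t'\}$ the deviation changes nothing. On $\{\tau<t'\}$, the policy $\hat\pi$ prescribed along the deviation is known at time $\tau$. Let $v,w,R,M$ refer to $\hat\pi$, and write $\E_\tau=\E[\,\cdot\,|\,\F_\tau]$. The cost to self $t$ of deviating, counted from $\tau$ on, is
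\[
\mathrm{Dev}=\E_\tau\Big[\int_\tau^{t'}h(t,r,X,\beta_r)dr+J^{\hat\pi}(t,t',X)\Big]+\E_\tau\Delta(t).
\]
We have $J^{\hat\pi}(t,t',X)=J^{\hat\pi}(t',t',X)-\eps w(t',X)+O(\eps^2)$, and $w$ is regular. Hence, up to an error $C_j\eps^{3/2}$, the first expectation equals
\begin{multline*}
\E_\tau\Big[\int_\tau^{t'}\big(h(r,r,X,\beta_r)-w(r,X)\big)dr+J^{\hat\pi}(t',t',X)\Big]-(\tau-t)w(\tau,X)\\
=v(\tau,X)+\E_\tau[M_{T_{j+1}}-M_\tau]-(\tau-t)w(\tau,X).
\end{multline*}
The equality follows from \eqref{diag}, since $\hat\pi$ is followed after $t'$. Along the deviation, $\lambda\ge\tau\ge t$. So \eqref{fine} and Lemma \ref{lem:rebate}(ii) give
\[
\mathrm{Dev}\ge B-C_j\eps^{3/2},\qquad B:=v(\tau,X)-(\tau-t)w(\tau,X)+3\mu_j+L_j(t-T_j).
\]

Let $\mathrm{Com}$ be the cost to self $t$ of complying from $\tau$ on. If the history at $t$ is clean, then \eqref{delay} gives
\begin{equation}\label{clean}
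\mathrm{Com}=J^{\bar\pi}(t,\tau,X)\le v(\tau,X)+2\mu_j+C\eps\le\mathrm{Dev}-\mu_j+C_j\eps .
\end{equation}
If it is not clean, then under compliance the last deviation time is some $\lambda_0\le t$, and $\Xi(\lambda_0,\cdot)\ge\Xi(\tau,\cdot)$. By \eqref{fine} and Lemma \ref{lem:rebate}(i),
\[
\mathrm{Com}\le J^{\hat\pi}(t,\tau,X)+3\mu_j+L_j(t-T_j)-R(\tau,X)\le B+C\eps^2 .
\]
In both cases, for small $\eps$, the deviation gains at most $C_j\eps^{3/2}$.

(\textbf{Deviations across blocks}) Suppose that $t<T_{j+1}<t+\eps\le T_{j+2}$. The history at $T_{j+1}$ is clean for the new block, so \eqref{clean} applies to self $T_{j+1}$. Passing to self $t$ changes both conditional costs by at most $C\eps$. Hence, for small $\eps$, self $t$ loses nothing by ending the deviation at $T_{j+1}$, and the previous step applies. Each interval $[0,T']$ with $T'<T$ meets finitely many blocks. Lemma \ref{lem:dpp} completes the proof.
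\end{proof}

\section{The Problem near the Terminal Time}\label{sec:terminal}
In this section we construct the family $\pi^\theta$ near $T$. We write $\bar s=T-s$ and $\bar r=T-r$.

\subsection{A Terminal Non-Degeneracy Condition}
We require that \eqref{HJB} can be solved approximately near $T$, and that the earlier selves agree on a direction in which they would like to move the last actions.
\begin{enumerate}[label=(A3)]
\item For $s$ in some interval $[T^\circ,T]$ with $T^\circ<T$, there are an integer $p\ge0$, a policy $e$, and bounded non-anticipative Borel functions $u(t,s,\omega)$, $\Psi(t,s,\omega,a)$ and $\nu(s,\omega)\in\R^m$ as follows. The derivatives $u_t,\Psi_t$ are bounded, $\nu$ is uniformly Lipschitz in $\omega$, and $e+z\nu\in U$ for $|z|\le1$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $u(t,s,X)=\E\big[\int_s^T(h-\Psi)(t,r,X,\beta_r)dr+g(t,X)\,\big|\,\F_s\big]$ under every control $\beta$;
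\item $\Psi(s,s,\omega,a)\ge-C\bar s^{\,2p+4}$ for all $a\in U$;
\item for $|z|\le1$,
\[
\Psi(t,s,\omega,e+z\nu)=z(s-t)\bar s^{\,p}\kappa(t,s,\omega)+z^2\kappa_1(t,s,\omega,z)+\bar s^{\,2p+4}\kappa_2(t,s,\omega),
\]
where $\kappa,\kappa_1,\kappa_2$ and their $t$-derivatives are bounded and uniformly Lipschitz in $(\omega,z)$, and $\kappa$ is bounded below by a positive constant for $0\le t\le s$.
\end{enumerate}
\end{enumerate}

The condition can be read off from the data. We call a functional on $[T^\circ,T]$ \emph{smooth} if it extends to c\`adl\`ag paths and it is regular together with all its iterated derivatives. These are taken in the finite-dimensional variables and in Dupire's sense, $\partial_s$ and $\partial_\omega$; see \cite{Dupire,CF}. Examples are $C_b^\infty$ functions of $t,s,a,\omega_s$, of integrals $\int_0^s\psi(r,\omega_r)dr$ with $\psi\in C_b^\infty$, and of Lipschitz functionals of $\omega_{\cdot\wedge T^\circ}$.

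\begin{proposition}\label{prop:A3}
Suppose that $b,\sigma,h$ are smooth near $T$, and that $g=u^0(\cdot,T,\cdot)$ for a smooth $u^0$. Suppose also that, for $s$ near $T$ and $(P,Q)$ in a fixed neighbourhood of zero, the map
\[
a\mapsto\Hc\big(s,s,\omega,a,\partial_\omega u^0(s,s,\omega)+P,\ \partial^2_\omega u^0(s,s,\omega)+Q\big)
\]
has a smooth minimizer $\phi(s,\omega,P,Q)$ with values in a compact subset of the interior of $U$. Put $a^*(\omega)=\phi(T,\omega,0,0)$. Then (A3) holds in each of the following cases, where $c>0$ is a constant.
\begin{enumerate}[label=(\alph*)]
\item (\textbf{Disagreement at $T$}) There is a smooth $\nu$ such that, for all $t$ and $\omega$,
\[
\nu(T,\omega)\cdot\partial_a\Hc\big(t,T,\omega,a^*(\omega),\partial_\omega u^0(t,T,\omega),\partial_\omega^2u^0(t,T,\omega)\big)\ge c\,(T-t).
\]
\item (\textbf{Non-exponential discounting}) With $f,f_1,g_0$ smooth near $T$,
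\[
h=D(s-t)f(s,\omega,a)+D(T-t)f_1(s,\omega,a),\qquad u^0=D(T-t)g_0(s,\omega).
\]
Here $D$ is smooth and positive, $D(0)=1$, $(\log D)''$ does not vanish on $[0,T]$, and $|\partial_af(T,\omega,a^*(\omega))|\ge c$ for all $\omega$.
\end{enumerate}
If the data are Markovian and \eqref{HJB}, with this minimizer, has a $C_b^\infty$ solution near $T$, then in both cases the policy of that solution can serve as $e$.
\end{proposition}
\begin{proof}
For smooth $u$ with $u(\cdot,T,\cdot)=g$, the functional It\^o formula \cite{CF} gives (i) with $\Psi=\partial_su+\Hc(t,s,\omega,a,\partial_\omega u,\partial^2_\omega u)$. We shrink the interval $[T^\circ,T]$ finitely many times below. Given $u^n$, let $\Psi^n$ be the corresponding function and let
\[
e^n=\phi\big(s,\omega,\partial_\omega(u^n-u^0)(s,s,\omega),\partial^2_\omega(u^n-u^0)(s,s,\omega)\big).
\]
Suppose that $\Psi^n(t,s,\omega,e^n)=\bar s^{\,n}B^n$ with $B^n$ smooth, which is trivial for $n=0$. Put $u^{n+1}=u^n+\bar s^{\,n+1}B^n/(n+1)$. The derivative of the factor $\bar s^{\,n+1}$ cancels $\bar s^{\,n}B^n$. All other changes, including $e^{n+1}-e^n$, are $\bar s^{\,n+1}$ times smooth functionals. So the property passes to $n+1$.

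Take $u=u^n$ and $e=e^n$ with $n=2p+4$, where $p=0$ in case (a) and $p=1$ in case (b). Since $e$ minimizes $\Psi(s,s,\omega,\cdot)$, we obtain (ii). Since the minimum is interior, $G(t,s,\omega)=\partial_a\Psi(t,s,\omega,e)$ vanishes at $t=s$. By Taylor's formula in $z$, it remains to find a smooth $\nu$ with $\nu\cdot G=(s-t)\bar s^{\,p}\kappa$, where $\kappa$ is smooth and bounded below as in (iii). Multiplying $\nu$ by a small constant then ensures $e+z\nu\in U$.

In case (a), $G=(s-t)\tilde G$ with $\tilde G$ smooth, and $\nu\cdot\tilde G\ge c$ at $s=T$. By regularity, $\nu\cdot\tilde G\ge c/2$ for $s$ near $T$.

In case (b), $B^0$ is the sum of $D(T-t)$ times a functional independent of $t$, and $\bar s$ times a smooth functional. Hence $u=D(T-t)\tilde u(s,\omega)+\bar s^{\,2}\hat u(t,s,\omega)$, and
\[
G=D(s-t)\,\partial_af(s,\omega,e)+D(T-t)G_0(s,\omega)+\bar s^{\,2}G_1(t,s,\omega),
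\]
with smooth $\tilde u,\hat u,G_0,G_1$. Subtracting $G(s,s,\omega)D(T-t)/D(\bar s)$, which is zero, gives
\[
G=\Big(D(s-t)-\frac{D(T-t)}{D(\bar s)}\Big)\partial_af(s,\omega,e)+(s-t)\bar s^{\,2}G_2
\]
with $G_2$ smooth. The identity
\[
\log\frac{D(T-t)}{D(s-t)D(\bar s)}=\int_0^{s-t}\!\!\int_0^{\bar s}(\log D)''(x+x')\,dx'\,dx
\]
shows that the bracket is $(s-t)\bar s$ times a smooth function that does not vanish for $t\le s$. We take $\nu=\pm\partial_af(s,\omega,e)$, with the sign of that function.

For a smooth solution of \eqref{HJB} we have $\Psi(t,s,y,e)=0$, and Taylor's formula at $s=T$ gives the same decomposition of $u$. The argument then applies without change.
\end{proof}

\begin{remark}[\textbf{Scope of case (b)}]
The condition on $D$ holds for the hyperbolic discount functions $(1+kx)^{-q}$ with $k,q>0$, and for every nontrivial finite mixture of exponentials. The condition on $f$ says that the marginal running cost, such as the marginal utility of consumption, stays away from zero at the last action. The term $f_1$ accommodates unbounded terminal costs that It\^o's formula turns into bounded running costs; see Example \ref{ex}.
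\end{remark}

\subsection{An Ordered Family of Policies}
Assume (A3) and put $k=2p+2$. Near $T$ we define
\begin{equation}\label{family}
\pi^\theta(s,\omega)=e(s,\omega)+\theta\,\bar s^{\,p+2}\nu(s,\omega),\qquad\theta\in[-1,1].
\end{equation}

\begin{proposition}\label{prop:end}
There are $T_*\in(0,T)$ and $c,C>0$ such that, for $s\in[T_*,T]$, $0\le t\le s$ and $\theta>\theta'$,
\begin{equation}\label{order}
(J^\theta-J^{\theta'})(t,s,\omega)\ge c\,\bar s^{\,k+2}(\theta-\theta'),\qquad|(J_t^\theta-J_t^{\theta'})(t,s,\omega)|\le C\,\bar s^{\,k+1}(\theta-\theta').
\end{equation}
Moreover, $[T_*,T)$ can be divided into blocks on which (E1)--(E4) hold, with any prescribed first level in $[0,\frac12]$.
\end{proposition}
\begin{proof}
(\textbf{Monotonicity}) Let $\Phi^\theta=J^\theta-u$. By (i) and (iii) of (A3),
\[
\Phi^\theta(t,s,\omega)=\E^{\pi^\theta}_{s,\omega}\int_s^T\bar r^{\,k}\big(\theta(r-t)\kappa(t,r,X)+\bar r^{\,2}\kappa_3(t,r,X,\theta)\big)dr,
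\]
where $\kappa_3$ and its $t$-derivative are bounded and Lipschitz in $(\omega,\theta)$. The states $X^\theta,X^{\theta'}$ started from $(s,\omega)$ satisfy $\E\|X^\theta-X^{\theta'}\|\le C\bar s^{\,2}|\theta-\theta'|$. Hence
\[
\frac{\Phi^\theta-\Phi^{\theta'}}{\theta-\theta'}=\E\int_s^T\bar r^{\,k}(r-t)\kappa(t,r,X^\theta)\,dr+O(\bar s^{\,k+3}).
\]
Since $r-t\ge r-s$, the integral is at least a positive multiple of $\bar s^{\,k+2}$. This proves the first inequality in \eqref{order} for small $\bar s$. Differentiating the formula for $\Phi^\theta$ in $t$ gives the second. The same formula shows that $\Phi^\theta(s,s,\cdot)$ and $\Phi^\theta_t(s,s,\cdot)$ have Lipschitz constants at most $C\bar s^{\,k+2}$ and $C\bar s^{\,k+1}$, respectively.

(\textbf{Blocks}) Write $d_j=T-T_j$. Starting at $T_*$, define the blocks by $d_{j+1}=(1-\iota)d_j$. By \eqref{order}, (E1) holds with $\gamma_j=c\,d_{j+1}^{k+2}$ and $K_j=C/(c\,d_{j+1})$, provided that $\iota\in(0,\frac12]$ is small. The choice of $\iota$ does not depend on $T_*$.

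(\textbf{Regret}) Apply \eqref{diag} to $h-\Psi$ under an arbitrary control $\beta$. For $\pi=\pi^\theta$ and $s_1=T_{j+1}$, the expectation in \eqref{regret} becomes
\begin{equation}\label{objective}
u(s,s,\omega)+\E^\beta_{s,\omega}\Big[\int_s^{s_1}\big(\Psi(r,r,X,\beta_r)-\Phi_t^\theta(r,r,X)\big)dr+\Phi^\theta(s_1,s_1,X)\Big].
\end{equation}
Replacing $X$ by $\omega_{\cdot\wedge s}$ in the two terms with $\Phi^\theta$ makes them independent of $\beta$, with an error of at most $Cd_j^{k+5/2}$. The term with $\Psi$ is at least $-Cd_j^{k+3}$ for every $\beta$ by (ii), and it is at most $Cd_j^{k+3}$ under $\pi^\theta$ by (iii). Therefore $R^{\pi^\theta}\le\rho_j:=Cd_j^{k+5/2}$ on $I_j$ for all $\theta$.

Take $\pi_j=\pi^{c_j}$ and $\mu_j=\rho_j$. Then (E2) holds, and (E3) follows from (E2) and \eqref{order}. Put $c_{j+1}=c_j+8\rho_j/\gamma_j$. These increments are $O(\sqrt{d_j})$, so their sum is $O(\sqrt{T-T_*})$. If $T_*$ is close enough to $T$, the sum is at most $\frac12$. Then all levels are at most $1$ and (E4) holds.
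\end{proof}

\section{Equilibria on an Arbitrary Horizon}\label{sec:main}

\subsection{Existence and Non-Uniqueness}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $T>0$ be arbitrary and assume (A1)--(A3). Then an equilibrium exists. More precisely, there are policies $\pi^\theta$, $\theta\in[-1,0]$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every policy $\alpha$ such that $J^\alpha(s,s,\omega)\le J^{\pi^0}(s,s,\omega)$ for all $(s,\omega)$ is the outcome of an equilibrium.
\item Each $\pi^\theta$ is the outcome of an equilibrium, and $\theta\mapsto J^{\pi^\theta}(s,s,\omega)$ is strictly increasing for every $s<T$ and every $\omega$.
\item Let $\theta<0$ and $T'<T$. Every policy that equals $\pi^\theta$ after $T'$, and is sufficiently close to it in the sup norm, is the outcome of an equilibrium.
\end{enumerate}
\end{theorem}
\begin{proof}
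Fix $T_*$ as in Proposition \ref{prop:end}. For $\theta\in[-1,1]$, the policy $\pi^\theta$ is given by \eqref{family} on $[T_*,T]$. On $[0,T_*)$ it will equal a policy $\pi$ that does not depend on $\theta$. Whatever $\pi$ is, taking expectations in \eqref{order} at time $T_*$ gives
\begin{equation}\label{order2}
(J^\theta-J^{\theta'})(t,s,\omega)\ge\gamma(\theta-\theta'),\qquad|(J^\theta_t-J^{\theta'}_t)(t,s,\omega)|\le K\gamma(\theta-\theta')
\end{equation}
for $t,s\le T_*$ and $\theta>\theta'$, where $\gamma,K>0$ do not depend on $\pi$.

(\textbf{The policy and the threats}) Divide $[0,T_*]$ into $N$ blocks of length $\ell=T_*/N$, and put $c_j=j/(2N)$ for $j\le N$. Divide each block into $N$ cells of length $\delta=\ell/N$. We take $N$ so large that $\ell\le1$, $K\ell\le\frac12$ and $T_*+\sqrt\ell\le T$.

We construct $\pi$ backwards, cell by cell. On a cell $[r,r+\delta]\subset I_j$, Lemma \ref{lem:near} gives a policy that is $\delta^2$-optimal, from every time and path, for the running cost $h(r,\cdot)$ and the terminal cost $J^{c_j}(r,r+\delta,\cdot)$. This terminal cost involves only the part of $\pi$ already constructed, so it is Lipschitz.

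On the block $I_j$, put
\[
t^*=T_{j+1}+\sqrt\ell .
\]
Again by Lemma \ref{lem:near}, choose the threat $\pi_j$ to be $\delta^2$-optimal on $I_j$ for the running cost $h(t^*,\cdot)$ and the terminal cost $J^{c_j}(t^*,T_{j+1},\cdot)$.

We have no control over the Lipschitz constants of these policies as $N$ grows. The constants in the next two steps involve only $T_*$, the bounds on the costs and their $t$-derivatives, and the Lipschitz constants of the latter in $t$. They are therefore independent of $N$. Fix $j<N$ and write
\[
J=J^{c_j},\qquad V=J^{\pi_j},\qquad w=w^{\pi_j},\qquad s_1=T_{j+1}.
\]
Note that $J(\cdot,s_1,\cdot)=V(\cdot,s_1,\cdot)$.

(\textbf{Losses in the cells}) Fix $s\in[T_j,s_1)$, a path $\omega$ and a control $\beta$, and write $\E=\E^\beta_{s,\omega}$. Let $s=r_0<r_1<\dots<r_n=s_1$ consist of $s$ and the subsequent endpoints of cells. Let $t_i$ be the left endpoint of the cell containing $[r_i,r_{i+1}]$, so that $t_i=r_i$ for $i\ge1$. For $r\in[r_i,r_{i+1}]$ put
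\[
Y_i(r)=\E\Big[\int_{r_i}^rh(t_i,q,X,\beta_q)dq+J(t_i,r,X)\Big],\qquad m_i=\E\,J_t(r_{i+1},r_{i+1},X).
\]
Using $\beta$ until $r$ and $\pi$ afterwards is a competitor in the problem of this cell. Hence $Y_i(r)\ge Y_i(r_i)-\delta^2$. It follows that
\begin{equation}\label{loss}
\Lambda_i:=Y_i(r_{i+1})-Y_i(r_i)+\delta^2\ge0\qquad\text{and}\qquad Y_i(r_{i+1})-Y_i(r)\le\Lambda_i .
\end{equation}
By Taylor's formula, $\E J(t_i,r_{i+1},X)=\E J(r_{i+1},r_{i+1},X)-(r_{i+1}-t_i)m_i+O(\delta^2)$. When we sum over $i$, the first interval contributes an error $O(\delta)$, and each of the other at most $N$ intervals contributes $O(\delta^2)$. We obtain
\begin{equation}\label{telescope}
\E\Big[\int_s^{s_1}h(r,r,X,\beta_r)dr+J(s_1,s_1,X)\Big]-J(s,s,\omega)=\sum_i\Lambda_i+\sum_i(r_{i+1}-r_i)m_i+O(\delta).
\end{equation}
The right-hand side is at least $-C\ell$. Letting $\beta$ follow $\pi_j$ and using \eqref{diag}, we get
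\begin{equation}\label{crude}
V(s,s,\omega)\ge J(s,s,\omega)-C\ell\qquad\text{for all $s\in I_j$ and all $\omega$.}
\end{equation}

(\textbf{Comparison by the later self}) Return to an arbitrary $\beta$, and let $r\in[r_i,r_{i+1}]$. In the problem of self $t^*$ started at time $r$, one competitor uses $\beta$ until $r_{i+1}$ and $\pi$ afterwards. Hence
\[
\E V(t^*,r,X)\le\E J(t^*,r_{i+1},X)+C\delta .
\]
Since $\sqrt\ell\le t^*-r\le2\sqrt\ell$, Taylor's formula gives
\begin{align*}
\E V(t^*,r,X)&=\E V(r,r,X)+(t^*-r)\,\E w(r,X)+O(\ell),\\
\E J(t^*,r_{i+1},X)&=\E J(t_i,r_{i+1},X)+(t^*-r)\,m_i+O(\ell).
\end{align*}
We combine these three relations, and then use \eqref{crude} and \eqref{loss}:
\begin{align*}
(t^*-r)\big(\E w(r,X)-m_i\big)&\le\E J(t_i,r_{i+1},X)-\E V(r,r,X)+C\ell\\
&\le Y_i(r_{i+1})-Y_i(r)+C\ell\ \le\ \Lambda_i+C\ell .
\end{align*}
Divide by $t^*-r$ and integrate in $r$. Since $\delta\le\sqrt\ell$ and $\Lambda_i\ge0$,
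\[
\E\int_s^{s_1}w(r,X)\,dr\le\sum_i(r_{i+1}-r_i)m_i+\sum_i\Lambda_i+C\ell^{3/2}.
\]
Subtract this from \eqref{telescope}. Both sums cancel, and $\delta=\ell^2/T_*$. Taking the infimum over $\beta$, we arrive at
\begin{equation}\label{key}
J(s,s,\omega)\le v^{\pi_j}(s,\omega)+C\ell^{3/2}.
\end{equation}

(\textbf{Verification of the criterion}) Condition (E1) follows from \eqref{order2}. By \eqref{order2} and \eqref{key}, (E3) holds with $\mu_j=C\ell^{3/2}$. The choice of $\pi_j$ gives $V(t^*,s,\omega)\le J(t^*,s,\omega)+\delta^2$, and hence $V(s,s,\omega)\le J(s,s,\omega)+C\sqrt\ell$. Together with \eqref{key}, this proves (E2) with $\rho_j=C\sqrt\ell$. Finally,
\[
4K\ell\rho_j+6\mu_j=O(\ell^{3/2}),\qquad\text{while}\qquad\gamma(c_{j+1}-c_j)=\frac{\gamma\ell}{2T_*}.
\]
So (E4) holds for large $N$, which we now fix. Proposition \ref{prop:end} supplies the remaining blocks, starting at the level $c_N=\frac12$.

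By \eqref{order} and \eqref{order2}, $J^\theta(s,s,\omega)$ is strictly increasing in $\theta$ for $s<T$. By (E3) with $\theta=0$, Theorem \ref{thm:enforce} applies to every $\alpha$ in (i). This proves (i) and (ii). For (iii), note that $(J^0-J^\theta)(s,s,\omega)$ is bounded below by a positive constant for $s\le T'$. Gronwall's lemma gives $|J^\alpha-J^\theta|\le C'\sup|\alpha-\pi^\theta|$, where $C'$ depends on the Lipschitz constant of $\pi^\theta$ but not on $\alpha$. After $T'$ the two costs agree. Thus (i) applies.
\end{proof}

When the volatility reveals the action, past actions need not be recalled separately.

\begin{corollary}\label{cor:state}
Suppose that $a\mapsto\sigma\sigma^\top(s,\omega,a)$ is injective for every $(s,\omega)$. Then every equilibrium outcome is the outcome of an equilibrium that is a Borel function of time and of the past state path alone.
\end{corollary}
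\begin{proof}
Compute the quadratic variation of $\omega$ on $[s-1/n,s]$ as a limit of dyadic sums, multiply it by $n$, and let $n\to\infty$. If the limits exist and the result equals $\sigma\sigma^\top(s,\omega,a)$ for some $a$, call this action $\hat a(s,\omega)$. Otherwise let $\hat a(s,\omega)$ be a fixed action. The map $\hat a$ is Borel and non-anticipative. Since $b$ and $\sigma$ are bounded, the dyadic sums converge almost surely under every control and from every initial path. Hence $\hat a(s,X)$ is the actual action for a.e.\ $s$ after the starting time. Replace the action history in the strategy by $\hat a(\cdot,\omega)$. The subgame at a path $\omega$ is then the original subgame at the history $(\omega,\hat a(\cdot,\omega))$, where \eqref{spike} holds.
\end{proof}

\begin{remark}[\textbf{The terminal condition cannot be dropped}]\label{rem:necessity}
If $h$ and $g$ do not depend on $t$, then \eqref{dpp} shows that every equilibrium is optimal. The equilibrium value is then unique, so the multiplicity in Theorem \ref{thm:main} is caused by time-inconsistency and not by a weakness of Definition \ref{def:eq}. Existence can also fail without (A3). Take $U=[-1,1]$, a state $(W,Y)$ with $dY_s=a_s\,ds$, and $h=\min(|Y_s|,1)+1-a^2$, $g=0$. From $Y_0=0$ the infimum of the cost is zero, and it is not attained.
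\end{remark}

\subsection{Inefficiency of the Solution of the Equilibrium HJB Equation}
Suppose that \eqref{HJB} has a classical solution $u$ on $[0,T]$ whose feedback $e$ is a policy. Assume that $u$ and $u_t$ are bounded, together with their first derivatives in $s$ and their first and second derivatives in $y$. Then $u=J^e$, and $\Psi=u_s+\Hc$ satisfies $\Psi(s,s,y,a)\ge0$. Formula \eqref{objective}, with $\Phi^\theta$ replaced by zero, shows that $e$ has zero regret on $[0,T]$. This is the only consequence of \eqref{HJB} that we need.

\begin{theorem}\label{thm:pde}
Let $e$ be a policy with zero regret on $[0,T]$, and suppose that (A3) holds with this $e$.
\begin{enumerate}[label=(\roman*)]
\item Every policy $\alpha$ such that $J^\alpha(s,s,\omega)\le J^e(s,s,\omega)$ for all $(s,\omega)$ is the outcome of an equilibrium.
\item There is an equilibrium outcome $\alpha$ with $J^\alpha(s,s,\omega)<J^e(s,s,\omega)$ for all $s<T$ and all $\omega$.
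\end{enumerate}
In particular, this applies to the policy of a $C_b^\infty$ solution of \eqref{HJB} in either case of Proposition \ref{prop:A3}.
\end{theorem}
\begin{proof}
Let $\pi^\theta=e$ on $[0,T_*)$, and use \eqref{family} afterwards. Then $\pi^0=e$ and \eqref{order2} holds. Divide $[0,T_*]$ into a fixed number $N$ of blocks of length at most $1/(2K)$. By the submartingale property of the value, $e$ has zero regret on each block. Since $|J^\theta-J^0|+|J^\theta_t-J^0_t|\le C|\theta|$, we have $R^{\pi^\theta}\le C_1|\theta|$ on each block, for some $C_1>0$.

For $j<N$ take $\pi_j=\pi^{c_j}$, $\rho_j=\mu_j=C_1c_j$ and $c_{j+1}=(1+8C_1/\gamma)c_j$. Choose $c_0>0$ so small that $c_N\le\frac12$. Then (E1)--(E4) hold on these blocks, and Proposition \ref{prop:end} supplies the others. Theorem \ref{thm:enforce} gives (i). For (ii), take $\alpha=\pi^{-1}$ and use \eqref{order} and \eqref{order2}.
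\end{proof}

\begin{example}\label{ex}
Let $d=1$, $U=[1,3]$, $dX_s=\sqrt{a_s}\,dW_s$, and $D(x)=1/(1+x)$ for $x\ge0$, extended smoothly to $x<0$. Self $t$ minimizes
\[
\E\Big[\int_t^TD(s-t)\Big(\tfrac12(3-a_s)^2+f_0(s,X)\Big)ds+D(T-t)X_T^2\,\Big|\,\F_t\Big],
\]
where $f_0$ is any regular functional that is smooth near $T$. Since $\E[X_T^2|\F_t]=X_t^2+\E[\int_t^Ta_sds|\F_t]$, the problem is equivalent to case (b) of Proposition \ref{prop:A3} with $f_1=a$ and $g_0=0$. Here $a^*=2$ and $\partial_af=-1$ at $a^*$. By Theorem \ref{thm:main} and Corollary \ref{cor:state}, for every $T$ there is a continuum of equilibria that depend only on the path of $X$ and have different values.

If $f_0=0$, the problem is Markovian, uniformly elliptic and strongly convex in the action, and \eqref{HJB} has a smooth solution with $e(s)=3-D(T-s)$. By Theorem \ref{thm:pde}, all selves strictly prefer the outcome of another equilibrium, however short the horizon is.
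\end{example}

\section{Conclusions}\label{sec:conclusion}
Under a condition at the terminal time, path-dependent TIC problems with controlled volatility have pure subgame perfect equilibria on every horizon, and they have infinitely many. The proof needs no regularity theory for the nonlocal equation. It rests on the one-sided estimate \eqref{key}, obtained by handing control to a slightly later self, and on the small rewards that the last selves can provide.

The results also clarify the role of the equilibrium HJB equation. Its solution describes an equilibrium without memory. When the volatility is controlled, this is one equilibrium among many, and all selves would prefer another, so using it amounts to an equilibrium selection. Three questions remain open: how to describe the efficient equilibria, whether the construction extends to preferences that depend on the initial state, and whether the values constructed here, which satisfy \eqref{dpp}, are regular enough to solve a flow of 2FBSDEs in the sense of \cite{LP}.

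\end{document}
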